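\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\alg}{\mathbf}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\equals}{\approx}
\newcommand{\assign}{\mathrel{:=}}
\newcommand{\bs}{\backslash}
\newcommand{\down}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Fil}{Fil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Decision problems for prelinear residuated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We settle the equational and quasi-equational decision problems for prelinear residuated lattices (RLs), with and without integrality. The equational theory of prelinear RLs is undecidable, as is that of every variety between semilinear and prelinear RLs. Integral prelinear RLs and pseudo MTL-algebras, on the other hand, have the finite model property and hence decidable equational theories, while their quasi-equational theories are undecidable. In particular, theoremhood in H\'{a}jek's non-commutative fuzzy logic psMTL is decidable, but derivability from finitely many premises is not. All three proofs use prime multiplicative filters as local units in the monoid of lattice filters.
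\end{abstract}

\maketitle

  This paper is concerned with algorithms for \emph{prelinear} residuated lattices (RLs), i.e.\ RLs which satisfy the left and right prelinearity laws
\begin{align*}
  & (\one \wedge x \bs y) \vee (\one \wedge y \bs x) \equals \one, & & (\one \wedge y / x) \vee (\one \wedge x / y) \equals \one.
\end{align*}
  In the commutative case these laws define the \emph{semilinear} RLs, the subdirect products of residuated chains. Without commutativity they define a much larger variety, which contains all lattice-ordered groups ($\ell$-groups) and provides a setting for extending their structure theory~\cite{BT,Conrad}. Its bounded integral members are the \emph{pseudo MTL-algebras} of Flondor, Georgescu, and Iorgulescu~\cite{FGI}, which form the algebraic semantics of H\'{a}jek's logic psMTL~\cite{Hajek}.

  A good deal is known about the neighbouring varieties. The equational theory is decidable for all RLs (see~\cite{Glimpse}), for $\ell$-groups~\cite{HM}, and for distributive $\ell$-monoids~\cite{CGMS}, which include the division-free reducts of prelinear RLs. Blok and van Alten~\cite{BvA} proved that integral RLs have the finite embeddability property and thus a decidable universal theory. Their construction preserves linearity, so it also covers semilinear integral RLs, but prelinear RLs cannot be reduced to chains in this way. To the best of our knowledge, the equational decision problem for prelinear RLs and both decision problems for pseudo MTL-algebras have remained open.

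  We first prove (Theorem~\ref{thm: fmp}) that integral prelinear RLs and pseudo MTL-algebras have the finite model property, so that their equational theories are decidable. This distinguishes them from the subvariety of pseudo BL-algebras, whose finite members are all commutative~\cite{JM}. We then prove (Theorem~\ref{thm: quasi}) that their quasi-equational theories are undecidable. The finite embeddability property therefore fails for integral prelinear RLs, even though it holds both for integral RLs and for semilinear integral RLs.

  Finally, we show (Theorem~\ref{thm: undecidable}) that without integrality even the equational theory is undecidable. The proof applies to all varieties between semilinear and prelinear RLs. (The semilinear case was left open in~\cite{JT}.) The main difficulty lies at the upper end of this interval. If an inequality $a \leq b$ fails in a chain, then $b \leq a$, and this can be used inside any product. In a prelinear RL we only learn that $b \leq a$ modulo some one-sided congruence, which in general cannot be used in the middle of a product. The key step (Lemma~\ref{lemma: loop}) exhibits five inequalities whose joint failure makes such local information available throughout words of arbitrary length.

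  Section~\ref{sec: units} sets up the calculus of filters used in all three proofs. It builds on P\v{r}enosil's analysis of left prelinear RLs by means of multiplicative $\one$-filters and left congruences~\cite[Section~3]{Prenosil}. The remaining sections can be read in any order. Sections~\ref{sec: fmp} and~\ref{sec: quasi} treat equations and quasi-equations in the integral case, and Section~\ref{sec: equations} treats equations in general. We do not know what happens to the equational theories if only one of the two prelinearity laws is assumed.

\section{Filters and local units}
\label{sec: units}

  We begin by fixing our terminology. A \emph{residuated lattice} $\langle A; \wedge, \vee, \cdot, \one, \bs, / \rangle$ consists of a lattice and a monoid such that the conditions $a b \leq c$, $b \leq a \bs c$, and $a \leq c / b$ are equivalent. It is \emph{integral} if $\one$ is its top element. A \emph{pseudo MTL-algebra} is an integral prelinear RL with a constant $\zero$ for the bottom element. In terms, products are evaluated first, then divisions, then lattice operations. Reversing all products and exchanging $a \bs b$ with $b / a$ preserves prelinearity, so we only prove one of each pair of mirror-image statements.

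  Throughout this section, $\alg{A}$ is a prelinear RL. The following fact is well known.

\begin{fact} \label{fact: meets}
  Multiplication in $\alg{A}$ distributes over binary meets on both sides.
\end{fact}

\begin{proof}
  Multiplying $c a \wedge c b$ on the right by $(\one \wedge a \bs b) \vee (\one \wedge b \bs a) = \one$ yields
\begin{align*}
  c a \wedge c b \leq c a (\one \wedge a \bs b) \vee c b (\one \wedge b \bs a) \leq c (a \wedge b).
\end{align*}
  The opposite inequality holds by monotonicity.
\end{proof}

  By a \emph{filter} we mean a non-empty lattice filter. A filter $F$ is \emph{prime} if it contains $a$ or $b$ whenever it contains $a \vee b$. The improper filter $A$ counts as prime. The filters of $\alg{A}$ form a partially ordered monoid $\Fil \alg{A}$, where
\begin{align*}
  & F \leq G \iff F \supseteq G, & & F G \assign \up \set{a b}{a \in F \text{ and } b \in G}.
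\end{align*}
  We identify $a \in A$ with $\up a$. This respects the order, the product, and the unit, and
\begin{align*}
  & F \leq a \iff a \in F, & & a F \leq b \iff a \bs b \in F, & & F a \leq b \iff b / a \in F.
\end{align*}

\begin{definition}
  A \emph{multiplicative $\one$-filter} is a filter which contains $\one$ and is closed under products. A \emph{local unit} is a prime multiplicative $\one$-filter.
\end{definition}

  Each multiplicative $\one$-filter $E$ satisfies $E E = E \leq \one$. Consequently, $F E \leq G$ is equivalent to $F E \leq G E$, which we shall use without further mention. The relation $a E = b E$ on $A$ is the left congruence associated with $E$ in~\cite{Prenosil}. The next two lemmas adapt to $\Fil \alg{A}$ the decomposition into chains obtained there.

\begin{lemma} \label{lemma: linear}
  Let $E$ be a multiplicative $\one$-filter such that for $a, b \leq \one$ the condition $a \vee b \in E$ implies $a \in E$ or $b \in E$. Then for all filters $F$ and $G$:
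\begin{enumerate}[(i)]
\item $F E \leq G$ or $G E \leq F$, and likewise $E F \leq G$ or $E G \leq F$.
\item $F E$ and $E F$ are prime. In particular, $E$ is a local unit.
\end{enumerate}
\end{lemma}

\begin{proof}
  By prelinearity, $E$ contains $\one \wedge a \bs b$ or $\one \wedge b \bs a$ for all $a, b \in A$.

  (i): if $F E \nleq G$, pick $b \in G$ outside $F E$. For each $a \in F$ we have $a \bs b \notin E$, so $b \bs a \in E$ and $a \in G E$. That is, $G E \leq F$.

  (ii): let $F E \leq a \vee b$. We may assume that $c \assign \one \wedge a \bs b$ lies in $E$. Then $F E = F E E \leq (a \vee b) c \leq b$.
\end{proof}

\begin{lemma} \label{lemma: existence}
  If $\one \nleq a$, then some local unit does not contain $a$.
\end{lemma}

\begin{proof}
  Zorn's lemma extends $\up \one$ to a multiplicative $\one$-filter $E$ maximal among those which omit $a$. Let $b, c \leq \one$ lie outside $E$. By maximality there are $n \geq 1$ and $e \in E$ with $e \leq \one$ such that $(e b)^{n} \leq a$ and $(e c)^{n} \leq a$. Then
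\begin{align*}
  (e (b \vee c))^{2n} = (e b \vee e c)^{2n} \leq (e b)^{n} \vee (e c)^{n} \leq a,
\end{align*}
  so $b \vee c \notin E$. Thus $E$ is a local unit by Lemma~\ref{lemma: linear}.
\end{proof}

  The name ``local unit'' is explained by the following lemma.

\begin{lemma} \label{lemma: stabilizers}
  For each prime filter $P$, the sets
\begin{align*}
  & \lambda(P) \assign \set{a \in A}{P \leq a P}, & & \rho(P) \assign \set{a \in A}{P \leq P a}
\end{align*}
  are local units and $\lambda(P) P = P = P \rho(P)$. If $E$ is a local unit and $a \in A$, then
\begin{align*}
  & \lambda(a E) = \set{b \in A}{a \bs b a \in E}, & & \rho(E a) = \set{b \in A}{a b / a \in E}.
\end{align*}
\end{lemma}

\begin{proof}
  We have $a \in \lambda(P)$ if and only if $a c \in P$ for all $c \in P$. Thus $\lambda(P)$ is an upset which contains $\one$ and is closed under products. It is closed under meets by Fact~\ref{fact: meets}, and clearly $\lambda(P) P = P$. If $a c \notin P$ and $b d \notin P$ for some $c, d \in P$, then $(a \vee b)(c \wedge d) \leq a c \vee b d \notin P$, so $\lambda(P)$ is prime. Finally, $a E \leq b a E$ is equivalent to $a E \leq b a$, i.e.\ to $a \bs b a \in E$.
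\end{proof}

\section{Equations in integral prelinear RLs}
\label{sec: fmp}

  We now show that each equation which fails in an integral prelinear RL fails in a finite one. There are two steps. One selects finitely many prime filters which witness the failure, in the spirit of the diagrams of Holland and McCleary~\cite{HM}. The other collapses the semigroup generated by these filters to a finite one using Higman's lemma, as in the work of Blok and van Alten~\cite{BvA}. The constant $\zero$ may be either present or absent throughout.

\begin{definition}
  A \emph{frame} is a partially ordered semigroup $S$ with a least element $0$ and a distinguished subset $U$ such that:
\begin{enumerate}[(i)]
\item $p q \leq p$ and $p q \leq q$ for all $p, q \in S$,
\item for each $p \in S$ there are $e, f \in U$ with $f p = p = p e$,
\item $S e$ and $e S$ are chains for each $e \in U$.
\end{enumerate}
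\end{definition}

  Let $S^{+}$ be the lattice of non-empty downsets of a frame $S$, equipped with the constants $\one \assign S$ and $\zero \assign \{ 0 \}$ and the operations
\begin{align*}
  X \cdot Y & \assign \down \set{p q}{p \in X \text{ and } q \in Y}, \\
  X \bs Y & \assign \set{q \in S}{p q \in Y \text{ for all } p \in X}, \\
  Y / X & \assign \set{q \in S}{q p \in Y \text{ for all } p \in X}.
\end{align*}

\begin{fact} \label{fact: frame algebra}
  $S^{+}$ is a pseudo MTL-algebra for each frame $S$.
\end{fact}

\begin{proof}
  Associativity and residuation are immediate. The residuals contain $0$ by~(i), and $S$ is a unit by (i) and (ii). Consider $X, Y \in S^{+}$ and $e \in U$ with $e \notin X \bs Y$, say $p \in X$ and $p e \notin Y$. For each $q \in Y$ we have $q e \in Y$, so $q e \leq p e \leq p$ by (iii). Hence $e \in Y \bs X$. The downset $(X \bs Y) \cup (Y \bs X)$ thus contains $U$, and $\down U = S$ by (i) and (ii). Right prelinearity is symmetric.
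\end{proof}

\begin{lemma} \label{lemma: higman}
  Let $S$ be a frame which is finitely generated as a semigroup. Each equation which fails in $S^{+}$ fails in $T^{+}$ for some finite frame $T$.
\end{lemma}

\begin{proof}
  Let $\mathcal{B} \subseteq S^{+}$ be the finite set of values of the subterms of the equation under a falsifying valuation. Put $p \preceq q$ if $u q v \in X$ implies $u p v \in X$ for all $X \in \mathcal{B}$ and all $u, v$, each of which is an element of $S$ or absent. This preorder extends $\leq$ and is compatible with multiplication. The corresponding partially ordered quotient $T$ is therefore a frame with respect to the image of $U$.

  Take a finite alphabet $\Sigma$ and a surjective homomorphism $\pi$ from the semigroup of non-empty words over $\Sigma$ onto $S$. By (i), for each $X \in \mathcal{B}$ the language $\pi^{-1}[X]$ is closed under inserting letters. By Higman's lemma~\cite{Higman} it is a finite union of languages of the form $\Sigma^{*} \sigma_{1} \Sigma^{*} \cdots \Sigma^{*} \sigma_{n} \Sigma^{*}$. It is thus regular, and its syntactic congruence has finite index. Words related by each of these finitely many congruences have the same image in $T$, so $T$ is finite.

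  Identify $T^{+}$ with the family of non-empty $\preceq$-downsets of $S$, which includes $\mathcal{B}$. The lattice operations, the residuals, and $\one$ are then computed as in $S^{+}$. Products and $\zero$ are computed as in $S^{+}$ and then closed downward under $\preceq$, which has no effect on members of $\mathcal{B}$. Each subterm hence has the same value in both algebras.
\end{proof}

  Now let $\alg{A}$ be an integral prelinear RL. A \emph{subframe} of $\Fil \alg{A}$ is a subsemigroup $S$ which contains the improper filter and contains for each $P \in S$ some local units $E, E'$ with $E' P = P = P E$. By Lemma~\ref{lemma: linear} and integrality, $S$ consists of prime filters and is a frame with respect to the local units which it contains. Each finite set $W$ of prime filters is included in a finitely generated subframe: take as generators the improper filter and the filters $P$, $\lambda(P)$, $\rho(P)$ for $P \in W$.

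  Fix a valuation in $\alg{A}$ and write $t^{\alg{A}}$ for the value of a term $t$. Given a subframe~$S$, let $t^{S}$ be the value of $t$ in $S^{+}$ under the valuation $x \mapsto \set{P \in S}{P \leq x^{\alg{A}}}$. We call $t$ \emph{correct} at $P \in S$ if
\begin{align*}
  P \in t^{S} \iff P \leq t^{\alg{A}}.
\end{align*}
  We say that a statement holds in \emph{all large subframes} if there is a finite set $W$ of prime filters such that it holds in each subframe $S \supseteq W$. Such statements are closed under finite conjunctions.

\begin{lemma} \label{lemma: selection}
  Let $t$ be a term and $P$ be a prime filter. Then in all large subframes $S$ we have $P \in S$ and $t$ is correct at $P$.
\end{lemma}

\begin{proof}
  We first show that if the lemma holds for a term $t$ and all $P$, then so does the following stronger statement and its mirror image:
\begin{itemize}
\item[($*$)] For each local unit $E$, in all large subframes $S$ we have $E \in S$ and $t^{\alg{A}} E \in t^{S}$, and $t$ is correct at every element of $S E$.
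\end{itemize}
  Let $a \assign t^{\alg{A}}$ and
\begin{align*}
  N \assign \set{c \in A}{c E \nleq a} = \set{c \in A}{c \bs a \notin E}.
\end{align*}
  This is an upset which omits $a$. Its complement is closed under joins, because $(c \vee d) \bs a = c \bs a \wedge d \bs a$. If $c, d \in N$, then by Lemma~\ref{lemma: linear} we may assume that $c E \leq d$, so $c E \leq (c \wedge d) E$ and $c \wedge d \in N$. Thus $N$ is either empty or a prime filter.

  In all large subframes $S$ we have $E \in S$, and $t$ is correct at $a E$ and (if $N \neq \emptyset$) at $N$. In particular, $a E \in t^{S}$. Consider $Q \in S E$. If $Q \leq a$, then $Q = Q E \leq a E$, so $Q \in t^{S}$. If $Q \nleq a$, then each $c \in Q$ lies in $N$, because $Q = Q E \leq c E$. Thus $N$ is non-empty and $N \leq Q$. Since $N \nleq a$, we have $N \notin t^{S}$, and so $Q \notin t^{S}$. This proves~($*$).

  We now prove the lemma by induction on $t$. Variables and constants are correct everywhere. The steps for meets and joins hold because $P$ is a prime filter. In the remaining steps, let $a \assign t_{1}^{\alg{A}}$, $b \assign t_{2}^{\alg{A}}$, and $E \assign \rho(P)$.

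  Suppose that $t = t_{1} \cdot t_{2}$. Put $E' \assign \lambda(b E)$, and let $S$ contain $P$ and be large enough for ($*$) to apply to $t_{1}, E'$ and to $t_{2}, E$. If $P \leq a b$, then
\begin{align*}
  P = P E \leq a b E = (a E') (b E),
\end{align*}
  so $P \in t^{S}$. Conversely, let $P \leq Q R$ with $Q \in t_{1}^{S}$ and $R \in t_{2}^{S}$. Then $Q E' \in t_{1}^{S}$ and $R E \in t_{2}^{S}$, so $Q E' \leq a$ and $R E \leq b$ by correctness. Therefore
\begin{align*}
  P = P E \leq Q R E \leq Q b E = Q E' b E \leq a b.
\end{align*}

  Suppose that $t = t_{1} \bs t_{2}$. Put $E' \assign \lambda(P)$, and again let $S$ contain $P$ and be large enough for ($*$) to apply to $t_{1}, E'$ and to $t_{2}, E$. Observe that $S P \subseteq S E$. If $P \in t^{S}$, then $a P = (a E') P \in t_{2}^{S}$, so $a P \leq b$ and $P \leq a \bs b$. Conversely, let $P \leq a \bs b$ and $Q \in t_{1}^{S}$. Then $Q E' \leq a$ by correctness, so $Q P = Q E' P \leq a P \leq b$ and $Q P \in t_{2}^{S}$. Hence $P \in t^{S}$. The step for $t_{2} / t_{1}$ is the mirror image of this one.
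\end{proof}

\begin{theorem} \label{thm: fmp}
  The varieties of integral prelinear RLs and of pseudo MTL-algebras are generated by their finite members.
\end{theorem}

\begin{proof}
  In integral RLs an equation $t_{1} \equals t_{2}$ is equivalent to $t \equals \one$ for $t \assign t_{1} \bs t_{2} \wedge t_{2} \bs t_{1}$. If $t^{\alg{A}} \neq \one$, then $E \nleq t^{\alg{A}}$ for some local unit $E$ by Lemma~\ref{lemma: existence}. Lemma~\ref{lemma: selection} yields a finitely generated subframe $S$ with $E \in S$ and $E \notin t^{S}$. Thus $t \equals \one$ fails in $S^{+}$. By Lemma~\ref{lemma: higman} and Fact~\ref{fact: frame algebra} it fails in a finite pseudo MTL-algebra.
\end{proof}

\begin{corollary}
  The equational theories of integral prelinear RLs and of pseudo MTL-algebras are decidable. Hence so is the set of theorems of \textup{psMTL}.
\end{corollary}

\begin{proof}
  Both varieties are finitely axiomatized, so we can search in parallel for a derivation and for a finite counterexample.
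\end{proof}

\section{Quasi-equations in integral prelinear RLs}
\label{sec: quasi}

  The premises of a quasi-equation constrain all local units at once. We use this to arrange local units into a grid and encode the domino problem. For $\ell$-groups the undecidability of the word problem is due to Glass and Gurevich~\cite{GG}, and tilings were recently applied to other residuated structures in~\cite{GJKR}. The obstacle in our case is that there are no inverses, so the maps $E \mapsto \lambda(a E)$ need not form a monoid action.

  A \emph{domino system} $D$ consists of a finite non-empty set $C$ of colours and relations $H, V \subseteq C^{2}$. A \emph{tiling} of $\Z^{2}$ or $\N^{2}$ is a map $\tau$ from this set to $C$ such that $\pair{\tau(m, n)}{\tau(m+1, n)} \in H$ and $\pair{\tau(m, n)}{\tau(m, n+1)} \in V$ for all $m, n$. Berger~\cite{Berger} proved that it is undecidable whether a given domino system tiles $\Z^{2}$. By compactness, it tiles $\Z^{2}$ if and only if it tiles $\N^{2}$.

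  Let $\Phi_{D}$ be the quasi-equation in the variables $x$, $y$, $z$, and $c_{i}$ for $i \in C$ whose conclusion is $z \equals \one$ and whose premises are
\begin{align*}
  & x y \equals y x, & & u \bs z u \leq z \text{ for } u \in \{ x, y, x y \}, \\
  & \textstyle\bigvee_{i \in C} c_{i} \equals \one, & & c_{i} \wedge x \bs c_{j} x \leq z \text{ for } \pair{i}{j} \notin H, \\
  & c_{i} \wedge c_{j} \leq z \text{ for } i \neq j, & & c_{i} \wedge y \bs c_{j} y \leq z \text{ for } \pair{i}{j} \notin V.
\end{align*}

\begin{lemma} \label{lemma: tiling}
  If $\Phi_{D}$ fails in an integral prelinear RL, then $D$ tiles $\N^{2}$.
\end{lemma}

\begin{proof}
  Take elements which satisfy the premises, with $z \neq \one$. Call a local unit \emph{good} if it omits $z$. Good local units exist by Lemma~\ref{lemma: existence}. Each of them contains $c_{i}$ for exactly one $i \in C$, which we call its colour.

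  By Lemma~\ref{lemma: stabilizers}, $u * E \assign \set{a}{u \bs a u \in E}$ is a local unit whenever $E$ is. The premises ensure that if $E$ is good, then so are $x * E$, $y * E$, and $(x y) * E$. They also ensure that the colours of $E$ and $x * E$ are then related by $H$, and those of $E$ and $y * E$ by $V$.

  Let $\sim$ be the equivalence relation on good local units generated by inclusion. Equivalent local units have the same colour. The maps $E \mapsto x * E$ and $E \mapsto y * E$ preserve inclusion, so they induce maps $\xi$ and $\eta$ on the set of $\sim$-classes. The inequality $y \bs (x \bs a x) y \leq x y \bs a x y$, which holds in all RLs, shows that
\begin{align*}
  x * (y * E) \subseteq (x y) * E = (y x) * E \supseteq y * (x * E).
\end{align*}
  For good $E$ all of these local units are good, so $\xi$ and $\eta$ commute. Given any class~$K$, we obtain a tiling by taking $\tau(m, n)$ to be the colour of $\xi^{m} \eta^{n} (K)$.
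\end{proof}

  For the converse we use the unrestricted wreath product $\alg{G}$ of $\Z$ by $\Z^{2}$. Its elements are the pairs $\pair{p}{f}$ with $p \in \Z^{2}$ and $f\colon \Z^{2} \to \Z$, and
\begin{align*}
  & \pair{p}{f} \pair{q}{g} \assign \pair{p + q}{f^{q} + g}, & & \text{where } f^{q}(r) \assign f(r - q).
\end{align*}
  It is an $\ell$-group if we put $\pair{p}{f} \leq \pair{q}{g}$ in case $p < q$ lexicographically, or $p = q$ and $f \leq g$ pointwise. Its negative cone $\alg{G}_{-}$ is an integral prelinear RL with $a \bs b = \one \wedge a^{-1} b$ and $b / a = \one \wedge b a^{-1}$.

\begin{theorem} \label{thm: quasi}
  Each class of integral prelinear RLs which contains $\alg{G}_{-}$ has an undecidable quasi-equational theory. So does the variety of pseudo MTL-algebras.
\end{theorem}

\begin{proof}
  Given a tiling $\tau$ of $\Z^{2}$, take
\begin{align*}
  & x \assign \pair{(-1, 0)}{0}, & & y \assign \pair{(0, -1)}{0}, & & z \assign \pair{0}{-1}, & & c_{i} \assign \pair{0}{f_{i}},
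\end{align*}
  where integers in the second co-ordinate stand for constant functions, and $f_{i}(r)$ is $0$ if $\tau(r) = i$ and $-1$ otherwise. The elements $x$, $y$, $z$ commute. The second co-ordinates of $x \bs c_{j} x$ and $y \bs c_{j} y$ are $r \mapsto f_{j}(r + (1, 0))$ and $r \mapsto f_{j}(r + (0, 1))$. All premises of $\Phi_{D}$ therefore hold, while $z \neq \one$. Thus $\Phi_{D}$ fails in $\alg{G}_{-}$, and also in the pseudo MTL-algebra obtained from $\alg{G}_{-}$ by adding an absorbing bottom element. In view of Lemma~\ref{lemma: tiling}, $\Phi_{D}$ fails in any one of the given classes if and only if $D$ tiles~$\Z^{2}$.
\end{proof}

  Recall that a variety has the \emph{finite embeddability property} if the finite partial subalgebras of its members embed into its finite members. For a finitely axiomatized variety this implies that the universal theory is decidable.

\begin{corollary}
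  Integral prelinear RLs and pseudo MTL-algebras lack the finite embeddability property. Derivability from finite sets of premises in \textup{psMTL} is undecidable.
\end{corollary}

\section{Equations in prelinear RLs}
\label{sec: equations}

  It remains to deal with prelinear RLs which need not be integral. We shall reduce the word problem of an ordered group to their equational theory.

  An inequality $p E \leq q E$ may be multiplied on the left by anything, but to apply it in the middle of a word we need an occurrence of $E$ at that position. The following lemma supplies such occurrences, at the price of replacing an element $\bar{\sigma}$ by an element~$\sigma$. Its proof runs through a cycle of inequalities, each of which is strict only before it is placed in context. Related failures of cancellation are used in~\cite{CGMS} to separate totally ordered monoids from totally ordered groups.

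\begin{lemma} \label{lemma: loop}
  Let $\sigma, \bar{\sigma}, a, b, c, d, x, y, z$ be elements of a prelinear RL, and let $E$ be a local unit which contains none of the elements
\begin{align*}
  & t_{1} \assign \sigma \bs \one, & & t_{4} \assign (a \bs c z) / \sigma, \\
  & t_{2} \assign \sigma (d z \bs b \sigma) / \sigma, & & t_{5} \assign y b \bs x a \bar{\sigma}. \\
  & t_{3} \assign \sigma \bigl( z \bs (x c \bs y d) z \bigr) / \sigma,
\end{align*}
  Then $\bar{\sigma} E \leq E \sigma E$.
\end{lemma}

\begin{proof}
  Let $E' \assign \rho(E \sigma)$ and $E'' \assign \lambda(z E')$, so that $E \sigma E' = E \sigma$ and $E'' z E' = z E'$. By Lemma~\ref{lemma: stabilizers}, the assumptions about $t_{1}, \dots, t_{4}$ state that
\begin{align*}
  & \sigma E \nleq \one, & & d z E' \nleq b \sigma, & & x c E'' \nleq y d, & & a E \sigma E' \nleq c z.
\end{align*}
  Lemma~\ref{lemma: linear} turns these into
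\begin{align*}
  & E \leq \sigma, & & b \sigma E' \leq d z, & & y d E'' \leq x c, & & c z E' \leq a E \sigma.
\end{align*}
  The last three inequalities yield
\begin{align*}
  y b E \sigma = y b E \sigma E' \leq y b \sigma E' \leq y d z E' = y d E'' z E' \leq x c z E' \leq x a E \sigma.
\end{align*}
  The first one yields $E \leq E \sigma E$, so $y b E \leq y b E \sigma E \leq x a E \sigma E$. But $y b E \nleq x a \bar{\sigma}$ because $t_{5} \notin E$. Hence $E \sigma E \nleq \bar{\sigma}$. By Lemma~\ref{lemma: linear} we get $\bar{\sigma} E \leq E \sigma$, and so $\bar{\sigma} E \leq E \sigma E$.
\end{proof}

  Our source of undecidability is the following result.

\begin{theorem}[Bludov and Glass~\cite{BG}]
  There is a finitely presented group which has an undecidable word problem and admits a total order invariant under both left and right multiplication.
\end{theorem}

  Fix such a group $\Gamma$ and a finite presentation of $\Gamma$ as a monoid, with generators $\Delta$ and a symmetric set of relations $\mathcal{R} \subseteq \Delta^{*} \times \Delta^{*}$. Add two new letters to form $\Sigma \assign \Delta \cup \{ \alpha, \omega \}$, and fix a total order $\prec$ on $\Sigma$ with least element $\alpha$ and greatest element $\omega$. Writing $|u|$ for the length of a word $u$, consider the rewriting rules
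\begin{align*}
  \alpha \sigma & \to \sigma \alpha & & \text{for } \sigma \in \Delta \cup \{ \omega \}, \\
  \sigma \omega & \to \omega \sigma & & \text{for } \sigma \in \Delta, \\
  \alpha^{|v|+1} u & \to \omega^{|u|+1} v & & \text{for } \pair{u}{v} \in \mathcal{R}.
\end{align*}
  The two sides of each rule have the same length, and they have the same value in $\Gamma$ if $\alpha$ and $\omega$ are interpreted as $\one$. The first letter of the left-hand side is strictly $\prec$-smaller than that of the right-hand side. We use $\to^{*}$ to denote a finite sequence of applications of these rules to subwords.

\begin{fact} \label{fact: rewriting}
  If $w \in \Delta^{*}$ and $w = \one$ in $\Gamma$, then $\alpha^{m} w \to^{*} \omega^{m + |w|}$ for some $m \in \N$.
\end{fact}

\begin{proof}
  The word $w$ can be reduced to the empty word by a sequence of replacements of a subword $u$ by $v$ with $\pair{u}{v} \in \mathcal{R}$. We simulate them on words of the form $\omega^{i} \alpha^{j} w'$ with $w' \in \Delta^{*}$. To replace $u$ by $v$ in $w'$, move $|v| + 1$ copies of $\alpha$ to the right until they reach $u$, apply the third rule, and move the resulting copies of $\omega$ to the left. This is possible if the initial supply of $\alpha$'s is large enough. Take $m$ to be the exact number consumed.
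\end{proof}

  We regard the letters $\sigma \in \Sigma$ as variables. We also take variables $\bar{\sigma}, a_{\sigma}, b_{\sigma}, c_{\sigma}, d_{\sigma}$ for each $\sigma \in \Sigma$ and six further variables $x, y, z, s, h, k$. For $u \in \Sigma^{*}$ let $\bar{u}$ be the result of replacing each letter $\sigma$ by $\bar{\sigma}$.

\begin{definition} \label{def: equation}
  For $w \in \Delta^{*}$ let $\varepsilon_{w}$ be the inequality $\one \leq t_{w}$, where $t_{w}$ is the join of the following finitely many terms:
\begin{enumerate}[(i)]
\item for each $\sigma \in \Sigma$, the terms $t_{1}, \dots, t_{5}$ of Lemma~\ref{lemma: loop} with $a_{\sigma}, b_{\sigma}, c_{\sigma}, d_{\sigma}$ in place of $a, b, c, d$,
\item $\bar{q} \bs p$ for each rule $p \to q$,
\item $s h \bar{\alpha} \bs h$ and $k \bs h$ and $k \bs s k \omega$,
\item $h \bar{w} \bs k \omega^{|w|}$.
\end{enumerate}
\end{definition}

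  Informally, $h$ produces copies of $\alpha$ and $k$ consumes copies of $\omega$, while the powers of $s$ keep count.

\begin{lemma} \label{lemma: valid}
  If $w = \one$ in $\Gamma$, then $\varepsilon_{w}$ holds in all prelinear RLs.
\end{lemma}

\begin{proof}
  Suppose that $\varepsilon_{w}$ fails under some valuation, and identify variables with their values. By Lemma~\ref{lemma: existence} there is a local unit $E$ which contains none of the elements (i)--(iv). For $u = \sigma_{1} \cdots \sigma_{n} \in \Sigma^{*}$ define the filter
\begin{align*}
  [u] \assign E \sigma_{1} E \sigma_{2} E \cdots E \sigma_{n} E,
\end{align*}
  with $[u] \assign E$ if $u$ is empty. Then $[u v] = [u] [v]$ and $[u] \leq u E$. By (i) and Lemma~\ref{lemma: loop} we have $\bar{\sigma} [u] = \bar{\sigma} E [u] \leq [\sigma u]$, so by induction $\bar{u} E \leq [u]$.

  For each rule $p \to q$, (ii) and Lemma~\ref{lemma: linear} give $p E \leq \bar{q}$, and therefore
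\begin{align*}
  [p] \leq p E \leq \bar{q} E \leq [q].
\end{align*}
  Consequently, $u \to^{*} v$ implies $[u] \leq [v]$. In the same way (iii) gives $h E \leq s h \bar{\alpha}$, $h E \leq k$, and $s k \omega E \leq k$, so for all $u \in \Sigma^{*}$
\begin{align*}
  & h [u] \leq s h [\alpha u], & & h [u] \leq k [u], & & s k [\omega u] \leq k [u].
\end{align*}
  With $m$ as in Fact~\ref{fact: rewriting}, we obtain
\begin{align*}
  h \bar{w} E \leq h [w] \leq s^{m} h [\alpha^{m} w] \leq s^{m} k [\omega^{m + |w|}] \leq k [\omega^{|w|}] \leq k \omega^{|w|}.
\end{align*}
  Thus $E$ contains the element (iv), which is a contradiction.
\end{proof}

  For the converse, fix $w \in \Delta^{*}$ with $w \neq \one$ in $\Gamma$. Reversing the order of $\Gamma$ if necessary, we may assume that $w > \one$. We shall falsify $\varepsilon_{w}$ in the downsets of a totally ordered monoid $M$. This monoid is assembled from a chain $R$, a monoid $T$ acting on $R$ on the right, and a monoid $L$ acting on $R$ on the left. In what follows, $\oplus$ denotes the ordinal sum of chains, with the left summand at the bottom.

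  Let $T_{0}$ be the free monoid on the letters $\sigma$ and $\bar{\sigma}$ for $\sigma \in \Sigma$. Extend $\prec$ by placing each $\bar{\sigma}$ immediately below $\sigma$. Let $\gamma\colon T_{0} \to \Gamma$ be the homomorphism which sends $\sigma$ and $\bar{\sigma}$ to $\sigma$ for $\sigma \in \Delta$ and sends the other four letters to $\one$. Compare words first by length, then by their value under $\gamma$, and then lexicographically. This makes $T_{0}$ a totally ordered monoid with least element $\one$, in which $\bar{\sigma} < \sigma$ for each $\sigma \in \Sigma$ and $p < \bar{q}$ for each rule $p \to q$. We extend it to a totally ordered monoid
\begin{align*}
  T \assign T_{0} \oplus \{ z < z^{2} \},
\end{align*}
  where $p z \assign z$ for $p \in T_{0}$, $z p \assign z^{2}$ for all $p \in T$ other than $\one$, and $z^{2}$ is absorbing.

  A \emph{$T$-chain} is a chain with a right action $r \cdot p$ of the monoid $T$ which is order-preserving in both $r$ and $p$. Ordinal sums of $T$-chains are $T$-chains.

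  Let $Z$ be the lexicographic product $\Z \times \Gamma$ extended by a top element $\infty$ and by elements $h$ and $k$ placed immediately below and immediately above $\pair{0}{\one}$. It is a $T$-chain if for $p \in T_{0}$ other than $\one$ we put
\begin{align*}
  & \pair{n}{g} \cdot p \assign \pair{n + |p|}{g \gamma(p)}, & & h \cdot p = k \cdot p \assign \pair{|p|}{\gamma(p)}, & & \infty \cdot p \assign \infty,
\end{align*}
  and let $z$ and $z^{2}$ send everything to $\infty$.

  For each $\sigma \in \Sigma$ take fresh chains $U_{\sigma} = \{ u_{1} < \dots < u_{8} \}$ and $V_{\sigma} = \{ v_{0} < \dots < v_{5} \}$. The first four rows of the following table define $r \cdot p$ for $p \neq \one$. The last two define maps $x, y\colon U_{\sigma} \to V_{\sigma}$.
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccccccc|cccccc}
  r & u_{1} & u_{2} & u_{3} & u_{4} & u_{5} & u_{6} & u_{7} & u_{8} & v_{0} & v_{1} & v_{2} & v_{3} & v_{4} & v_{5} \\ \hline
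  \one < p < \sigma & u_{1} & u_{3} & u_{5} & u_{5} & u_{5} & u_{6} & u_{7} & u_{8} & v_{0} & v_{1} & v_{2} & v_{4} & v_{5} & v_{5} \\
  \sigma \leq p < z & u_{1} & u_{5} & u_{5} & u_{5} & u_{5} & u_{6} & u_{7} & u_{8} & v_{0} & v_{1} & v_{2} & v_{5} & v_{5} & v_{5} \\
  p = z & u_{4} & u_{5} & u_{5} & u_{5} & u_{5} & u_{8} & u_{8} & u_{8} & v_{0} & v_{5} & v_{5} & v_{5} & v_{5} & v_{5} \\
  p = z^{2} & u_{5} & u_{5} & u_{5} & u_{5} & u_{5} & u_{8} & u_{8} & u_{8} & v_{0} & v_{5} & v_{5} & v_{5} & v_{5} & v_{5} \\ \hline
  x(r) & v_{2} & v_{3} & v_{4} & v_{5} & v_{5} & v_{5} & v_{5} & v_{5} & & & & & & \\
  y(r) & v_{0} & v_{0} & v_{0} & v_{0} & v_{0} & v_{1} & v_{5} & v_{5} & & & & & &
\end{array}
\]
  Applying one of the first two rows and then again one of the first two rows gives the second row, which matches the fact that words of length at least $2$ lie above $\sigma$. Applying one of the first two rows and then the third gives the third. Every other composite of two of the first four rows is the fourth. The table therefore defines actions of $T$, and they are visibly order-preserving in both arguments. Inspection of the table also shows that $x$ and $y$ are order-preserving, that they commute with these actions, and that $y \leq x$ pointwise.

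  Let $U$ and $V$ be the ordinal sums of the chains $U_{\sigma}$ and $V_{\sigma}$, respectively, both taken in the order $\prec$. Consider the $T$-chain
\begin{align*}
  R \assign Z \oplus U \oplus V \oplus \{ \top \}.
\end{align*}
  Extend $x, y\colon U \to V$ to maps $R \to R$ which send $Z$ to the least element of $V$ and send $V \cup \{ \top \}$ to $\top$. Define $s\colon R \to R$ by
\begin{align*}
  & s \pair{n}{g} \assign \pair{n - 1}{g}, & & s(h) = s(k) \assign \pair{-1}{\one}, & & s(r) \assign r \text{ otherwise}.
\end{align*}
  These three maps are order-preserving, fix $\top$, and commute with the action of $T$. Under composition $s x = x s = x$ and $s y = y s = y$, while $x x = x y = y x = y y$ is the constant map with value $\top$. The monoid $L$ which they generate is therefore totally ordered by the pointwise order:
\begin{align*}
  L = \{ \dots < s^{2} < s < \one < y < x < x^{2} \}.
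\end{align*}

  Finally, let $T' \assign T \setminus \{ \one \}$, which is a subsemigroup of $T$, and let
\begin{align*}
  M \assign L \oplus T' \oplus R.
\end{align*}
  For $l, l' \in L$ and $p, p' \in T'$ and $r, r' \in R$ we define products in $M$ by the table
\[
\begin{array}{c|ccc}
  & l' & p' & r' \\ \hline
  l & l l' & p' & l(r') \\
  p & p & p p' & \top \\
  r & r & r \cdot p' & \top
\end{array}
\]

\begin{lemma} \label{lemma: monoid}
  $M$ is a totally ordered monoid, and $r \leq r m$ for all $r \in R$ and $m \in M$. Moreover, $m m' \leq \one$ if and only if $m \leq \one$ and $m' \leq \one$.
\end{lemma}

\begin{proof}
  The unit of $L$ is a unit of $M$, the element $\top$ is absorbing, and $R$ and $T' \cup R$ are closed under multiplication by arbitrary elements on either side. Consider a product of three factors. If none of them lies in $R$, both bracketings give the product of the factors from $T'$, or the product in $L$ if there are no such factors. If a factor from $R$ has a factor from $T' \cup R$ somewhere to its left, both bracketings give $\top$. Otherwise there is exactly one factor $r \in R$ and all factors to its left lie in~$L$. Both bracketings then give $l(r) \cdot p = l(r \cdot p)$, where $l \in L$ is the product of the factors to the left of $r$ and $p \in T$ is the product of the factors from $T'$. This proves associativity.

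  Each entry of the table is order-preserving in its arguments. Since $\one$ is the least element of $T$, we have $p \leq p p'$ and $p' \leq p p'$ and $r \leq r \cdot p'$. The entries thus weakly increase along each row and each column, so multiplication is order-preserving. The last row shows that $r \leq r m$. Finally, the elements $m \leq \one$ are the powers of $s$, and a product is a power of $s$ exactly when both of its factors are.
\end{proof}

  A RL is called \emph{$\one$-cyclic} (or $e$-cyclic~\cite{Conrad}) if it satisfies $x \bs \one \equals \one / x$.

\begin{lemma} \label{lemma: invalid}
  If $w \neq \one$ in $\Gamma$, then $\varepsilon_{w}$ fails in a $\one$-cyclic residuated chain.
\end{lemma}

\begin{proof}
  The downsets of $M$, including $\emptyset$, form a residuated chain with unit $\down \one$. The product of $X$ and $Y$ is the downset generated by their elementwise product, and the residuals are $X \bs Y = \set{m}{X m \subseteq Y}$ and $Y / X = \set{m}{m X \subseteq Y}$. This chain is $\one$-cyclic by the last claim of Lemma~\ref{lemma: monoid}. The map $m \mapsto \down m$ is an embedding of ordered monoids, and we treat it as an inclusion.

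  Interpret $\sigma, \bar{\sigma}, x, y, z, s, h, k$ by the elements of $M$ with the same names, and interpret $a_{\sigma}, b_{\sigma}, c_{\sigma}, d_{\sigma}$ by $u_{2}, u_{7}, u_{1}, u_{6} \in U_{\sigma}$, respectively. Since joins are unions, it suffices to show that $\one$ belongs to the value of none of the terms in Definition~\ref{def: equation}.

  (i): dropping the subscript $\sigma$, we have $\one < \sigma$ and
\begin{align*}
  & b \sigma = u_{7} < u_{8} = d z, & & y d = v_{1} < v_{2} = x c, \\
  & c z = u_{4} < u_{5} = a \sigma, & & x a \bar{\sigma} = v_{4} < v_{5} = y b.
\end{align*}
  The inequality $\one < \sigma$ and the second line show that $\one$ does not belong to $t_{1}$, $t_{4}$, or $t_{5}$. Because $r \leq r m$ for all $r \in R$ and $m \in M$, the first line shows that $d z \bs b \sigma$ and $x c \bs y d$ are empty. Multiplying or dividing $\emptyset$ by a principal downset again gives $\emptyset$, so $t_{2}$ and $t_{3}$ are empty.

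  (ii): we have $p < \bar{q}$ for each rule $p \to q$.

  (iii): we have $s h \bar{\alpha} = s k \omega = \pair{0}{\one}$ and $h < \pair{0}{\one} < k$.

  (iv): the word $w$ is non-empty, so $k \omega^{|w|} = \pair{|w|}{\one} < \pair{|w|}{\gamma(w)} = h \bar{w}$.
\end{proof}

\begin{theorem} \label{thm: undecidable}
  Each class of prelinear RLs which contains all $\one$-cyclic residuated chains has an undecidable equational theory.
\end{theorem}

\begin{proof}
  The inequality $\varepsilon_{w}$, i.e.\ the equation $\one \wedge t_{w} \equals \one$, is computable from $w$. By Lemmas~\ref{lemma: valid} and~\ref{lemma: invalid} it holds in such a class if and only if $w = \one$ in $\Gamma$.
\end{proof}

\begin{corollary}
  The following varieties have undecidable equational theories:
\begin{enumerate}[(i)]
\item the variety of prelinear RLs,
\item the variety of $\one$-cyclic prelinear RLs,
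\item each variety of prelinear RLs which contains all semilinear RLs.
\end{enumerate}
  Being finitely axiomatized, the first two are not generated by their finite members.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Berger}
Robert Berger.
\newblock The undecidability of the domino problem.
\newblock {\em Memoirs of the American Mathematical Society}, 66, 1966.

\bibitem{BvA}
Willem~J. Blok and Clint~J. van Alten.
\newblock On the finite embeddability property for residuated ordered groupoids.
\newblock {\em Transactions of the American Mathematical Society}, 357:4141--4157, 2005.

\bibitem{BT}
Kevin Blount and Constantine Tsinakis.
\newblock The structure of residuated lattices.
\newblock {\em International Journal of Algebra and Computation}, 13:437--461, 2003.

\bibitem{BG}
V.~V. Bludov and A.~M.~W. Glass.
\newblock A finitely presented orderable group with insoluble word problem.
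\newblock {\em Bulletin of the London Mathematical Society}, 44:85--98, 2012.

\bibitem{Conrad}
Michal Botur, Jan K\"{u}hr, Lianzhen Liu, and Constantine Tsinakis.
\newblock The {C}onrad program: from $\ell$-groups to algebras of logic.
\newblock {\em Journal of Algebra}, 450:173--203, 2016.

\bibitem{CGMS}
Almudena Colacito, Nikolaos Galatos, George Metcalfe, and Simon Santschi.
\newblock From distributive $\ell$-monoids to $\ell$-groups, and back again.
\newblock {\em Journal of Algebra}, 601:129--148, 2022.

\bibitem{FGI}
Paul Flondor, George Georgescu, and Afrodita Iorgulescu.
\newblock Pseudo-t-norms and pseudo-{BL} algebras.
\newblock {\em Soft Computing}, 5:355--371, 2001.

\bibitem{GJKR}
Nikolaos Galatos, Peter Jipsen, S{\o}ren~Brinck Knudstorp, and Revantha Ramanayake.
\newblock The logic of bunched implications is undecidable.
\newblock Preprint, arXiv:2603.01595, 2026.

\bibitem{Glimpse}
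Nikolaos Galatos, Peter Jipsen, Tomasz Kowalski, and Hiroakira Ono.
\newblock {\em Residuated lattices: an algebraic glimpse at substructural logics}.
\newblock Elsevier, 2007.

\bibitem{GG}
A.~M.~W. Glass and Yuri Gurevich.
\newblock The word problem for lattice-ordered groups.
\newblock {\em Transactions of the American Mathematical Society}, 280:127--138, 1983.

\bibitem{Hajek}
Petr H\'{a}jek.
\newblock Observations on non-commutative fuzzy logic.
\newblock {\em Soft Computing}, 8:38--43, 2003.

\bibitem{Higman}
Graham Higman.
\newblock Ordering by divisibility in abstract algebras.
\newblock {\em Proceedings of the London Mathematical Society (3)}, 2:326--336, 1952.

\bibitem{HM}
W.~Charles Holland and Stephen~H. McCleary.
\newblock Solvability of the word problem in free lattice-ordered groups.
\newblock {\em Houston Journal of Mathematics}, 5:99--105, 1979.

\bibitem{JM}
Peter Jipsen and Franco Montagna.
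\newblock On the structure of generalized {BL}-algebras.
\newblock {\em Algebra Universalis}, 55:227--238, 2006.

\bibitem{JT}
Peter Jipsen and Constantine Tsinakis.
\newblock A survey of residuated lattices.
\newblock In Jorge Mart\'{\i}nez, editor, {\em Ordered Algebraic Structures}, pages 19--56. Kluwer, 2002.

\bibitem{Prenosil}
Adam P\v{r}enosil.
\newblock Pointed lattice subreducts of varieties of residuated lattices.
\newblock Preprint, arXiv, 2023.

\end{thebibliography}

\end{document}
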